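\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\cohproj}{\operatorname{cohproj}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Projectivity via the orbit of a point]{Projectivity of noncommutative two-tori with real multiplication via the orbit of a point}
\author{Claude}
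\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that the tilt of the category of coherent sheaves on an elliptic curve at a quadratic irrational slope is the noncommutative $\Proj$ of a coherent graded algebra. After a change of coordinates the ample sequence is the orbit of the structure sheaf of a point $x$, and its ampleness is read off from the exact sequence $0\to V\to V(x)\to V(x)|_x\to 0$. The same sequence yields Polishchuk's sharp numerical criterion for ampleness.
\end{abstract}

\maketitle

\section*{Introduction}

Serre's theorem recovers the coherent sheaves on a projective variety from its homogeneous coordinate ring. Following Artin and Zhang \cite{AZ}, one can ask for such a description of any abelian category $\CC$. An autoequivalence $F$ and an object $E$ of $\CC$ define a graded algebra
$$A_{F,E}=\bigoplus_{n\ge 0}\Hom(E,F^nE),$$
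and this algebra determines $\CC$ when the sequence $(F^nE)$ is ample.

The categories considered here are the hearts $\CC^\theta\subset D^b(X)$ obtained by tilting the coherent sheaves on an elliptic curve $X$ at an irrational slope $\theta$. Over the complex numbers they are the categories of holomorphic bundles on noncommutative two-tori (see \cite{PS}, \cite{P-cl}), and real multiplication corresponds to $\theta$ being quadratic. The main theorem of Polishchuk's paper \cite{P} (Theorem 3.4 there) says that for every quadratic irrationality $\theta$ the category $\CC^\theta$ has an ample sequence $(F^nE)$ with $E$ stable. Consequently $A_{F,E}$ is right coherent and $\CC^\theta\simeq\cohproj A_{F,E}$.

The difficulty is to produce epimorphisms in $\CC^\theta$. In \cite{P} one first reduces to a stable target $G$. The cone of the evaluation map $\Hom(F^{-n}E,G)\otimes F^{-n}E\to G$ is then stable for $n\gg0$, by a vanishing lemma for stable pairs and the theorem of Seidel and Thomas \cite{ST} that spherical twists are equivalences. An asymptotic estimate in an eigenbasis decides which shift of $\CC^\theta$ contains this cone. The later ampleness criteria known to us, in \cite[\S3.1]{P-cl} and \cite[\S4]{CN}, rest on the same argument.

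We move the target instead, and take $E$ to be the structure sheaf $\OO_x$ of a point. Using the action of $\SL_2(\Z)$ we arrange that the conjugate $\theta'$ of $\theta$ lies in $(\theta-1,\theta)$. Under iteration of a suitable $F$ all slopes tend to $\theta'$. So every object of $\CC^\theta$ eventually becomes $V[1]$, where $V$ is a bundle with slopes in $(\theta-1,\theta)$. Then $V(x)$ has slopes greater than $\theta$, and
$$0\to V(x)\to\OO_x^{\rk V}\to V[1]\to 0$$
is exact in $\CC^\theta$. Also $\operatorname{Ext}^1(\OO_x,V[1])=0$, because $X$ is a curve. This is the whole proof of ampleness. It needs no theorem on twist functors, no reduction to stable objects, no vanishing lemma for them, and no estimate on the class of a cone. Orlov's description of the group of autoequivalences, which \cite{P} uses to control their action on the hearts, is replaced by a parity argument.

The displayed sequence is of course the twist triangle of $\OO_x$: it is well known that this twist is tensoring with $\OO(x)$ (see \cite{ST}). Likewise, our condition on $\theta'$ is the inequality $\Delta>1$ in the proof of \cite[Thm.~3.2]{P}, written for $E=\OO_x$. Our contribution is the observation that this case suffices and can be checked by inspection.

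Section \ref{prelim} collects general facts. For completeness it includes the formal passage from ampleness to $\cohproj$, which \cite{P} quotes from \cite{P-coh}. The main theorem is proved in section \ref{proj}. Section \ref{sharp} is not needed for it, and shows that the method also gives the exact ampleness criterion of \cite{P}. We do not discuss the results of \cite{P} on Koszul duality.

\medskip\noindent
{\it Convention.} The elliptic curve $X$ is defined over an arbitrary field $k$. All functors are $k$-linear, autoequivalences of $D^b(X)$ are exact, and modules are graded right modules. We write $\Hom^i(G,G')=\Hom(G,G'[i])$.

\section{Preliminaries on the categories $\CC^\theta$}\label{prelim}

\subsection{Slopes and $t$-structures}

Every object of $D^b(X)$ is a finite direct sum of shifts of indecomposable sheaves. An indecomposable sheaf is semistable, since Serre duality $\Hom^i(G,G')\simeq\Hom^{1-i}(G',G)^*$ splits the Harder--Narasimhan filtration. Here torsion sheaves are regarded as semistable of slope $+\infty$. By the {\it slopes} of an object we mean the values of $\mu=\deg/\rk\in\Q\cup\{\infty\}$ on its indecomposable summands; they do not change under shifts. As in \cite{P}, an object $E$ is {\it stable} if $\End(E)=k$.

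Let $\theta$ be irrational. The full subcategory $\CC^\theta\subset D^b(X)$ consists of the objects $V[1]\oplus W$, where $V$ is a bundle with slopes $<\theta$ and $W$ is a sheaf with slopes $>\theta$. It is the tilt of $\Coh(X)$ at a torsion pair, hence the heart of a $t$-structure \cite[Ch.~I, \S2]{HRS}. Thus $\CC^\theta$ is abelian, and its short exact sequences are the exact triangles with all three terms in $\CC^\theta$.

By definition, each indecomposable object of $D^b(X)$ lies in exactly one shift of $\CC^\theta$, and the function
$$\rho_\theta=\deg-\theta\rk$$
is positive on nonzero objects of $\CC^\theta$. For $G,G'\in\CC^\theta$ we have
\begin{equation}\label{dim1}
\Hom^i(G,G')=0\quad\text{for } i\ne0,1.
\end{equation}
Indeed, for $i<0$ this holds in any heart, and for $i>1$ it follows by Serre duality.

\subsection{Action of autoequivalences}

Let $v_G$ be the column vector $(\deg G,\rk G)$. By Riemann--Roch,
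$$\chi(G,G'):=\sum_i(-1)^i\dim\Hom^i(G,G')=-\det(v_G,v_{G'}).$$
So $v$ identifies the quotient of $K_0(X)$ by the radical of $\chi$ with $\Z^2$. An autoequivalence $\Phi$ preserves $\chi$, and therefore acts on $\Z^2$ by a matrix
$h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. It acts on slopes by $\mu\mapsto h\mu=(a\mu+b)/(c\mu+d)$.

Every $h\in\SL_2(\Z)$ occurs. Indeed, tensoring with a line bundle of degree one and the Fourier--Mukai transform, which is an equivalence by \cite{M}, give the generators
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

The next statement is contained in \cite[Prop.~1.5]{P}; we give a direct proof.

\begin{lem}\label{transport}
If $\Phi$ has matrix $h$ and $\theta$ is irrational, then $\Phi(\CC^\theta)=\CC^{h\theta}[m]$ for some $m\in\Z$.
\end{lem}

\begin{proof}
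For indecomposable $G\in\CC^\theta$ define $m(G)$ by $\Phi G\in\CC^{h\theta}[m(G)]$. Since $\rho_{h\theta}(\Phi G)=\rho_\theta(G)/(c\theta+d)$, all the $m(G)$ have the same parity. If $G$ and $G'$ have different slopes, order them so that $\chi(G,G')>0$. Then $\Hom(G,G')\neq0$ by \eqref{dim1}, and \eqref{dim1} for $\CC^{h\theta}$ gives $m(G')-m(G)\in\{0,1\}$. Hence $m(G)=m(G')$. Two objects of equal slope can be compared with a third, so $m$ is constant and $\Phi(\CC^\theta)\subset\CC^{h\theta}[m]$. Equality follows, because each indecomposable object lies in exactly one shift of either side.
\end{proof}

Composing with a shift, we obtain for every $h$ and $\theta$ an autoequivalence that acts on slopes by $h$ and takes $\CC^\theta$ onto $\CC^{h\theta}$.

\subsection{Ample sequences and noncommutative $\Proj$}

Let $\CC$ be an abelian category with finite-dimensional $\Hom$-spaces, $F$ an autoequivalence, and $E$ an object with $\End(E)=k$. Put $E_n=F^{-n}E$. The sequence $(F^nE)$ is {\it ample} if:
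\begin{itemize}
\item[(i)] for each epimorphism $G\to G'$ the map $\Hom(E_n,G)\to\Hom(E_n,G')$ is onto for $n\gg0$;
\item[(ii)] for each $m$, every object is a quotient of a finite direct sum of objects $E_n$ with $n\ge m$.
\end{itemize}
For $\CC=\CC^\theta$, condition (i) holds as soon as every $K\in\CC^\theta$ satisfies $\Hom^1(E_n,K)=0$ for $n\gg0$: take $K$ to be the kernel.

A finitely generated connected graded algebra $A$ is {\it right coherent} if homomorphisms between free modules of finite rank have finitely generated kernels. The coherent modules are then the finitely presented ones. They form an abelian category that is closed under extensions and contains the finite-dimensional modules. Its quotient by the latter is denoted $\cohproj A$.

The following general fact is \cite[Prop.~2.3, Thm.~2.4]{P-coh}, extending \cite{AZ}. We include a version of the standard proof and claim no novelty for it.

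\begin{prop}\label{formal}
If $(F^nE)$ is ample, then $A=A_{F,E}$ is finitely generated and right coherent, and $\CC\simeq\cohproj A$.
\end{prop}

\begin{proof}
Passing to a skeleton, assume that $F$ is an automorphism. Set $\Gamma G=\bigoplus_{n\ge0}\Hom(E_n,G)$. Then $A=\Gamma E$ acts on $\Gamma G$ by $y\cdot a=y\circ F^{-n}(a)$ for $y$ of degree $n$. By (i), $\Gamma$ takes a short exact sequence to a sequence that is exact in large degrees.

Let $P,Q$ denote finite sums of objects $E_n$ with $n\ge0$. For $P=\bigoplus E_{n_j}$ the free module $\widetilde P=\bigoplus A(-n_j)\subset\Gamma P$ coincides with $\Gamma P$ in large degrees, and restriction gives
\begin{equation}\label{yoneda}
\Hom(P,G)\simeq\Hom_A(\widetilde P,\Gamma G).
\end{equation}
By (ii), each $(\Gamma G)_{\ge m}$ receives a map from some $\widetilde P$ with finite-dimensional cokernel, so it is finitely generated. In particular $A_{\ge1}$ is a finitely generated right ideal, and $A$ is a finitely generated algebra.

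By \eqref{yoneda}, any homomorphism $\widetilde P\to\widetilde Q$ comes from some $\psi:P\to Q$. Its kernel and cokernel agree in large degrees with $\Gamma(\ker\psi)$ and $\Gamma(\coker\psi)$. Hence $A$ is right coherent, and every coherent module agrees in large degrees with some $\Gamma G$. Conversely, (ii) gives for each $G$ and $m\ge0$ an exact sequence
$$P\xrightarrow{\psi}Q\xrightarrow{\pi}G\to0$$
in which the indices in $Q$ are at least $m$ and those in $P$ exceed those in $Q$. Then $\Gamma G$ agrees in large degrees with $\coker(\widetilde P\to\widetilde Q)$, so it is coherent. We obtain an essentially surjective functor $\Gamma:\CC\to\cohproj A$.

This functor is faithful: if $\phi:G\to G'$ and $\Gamma\phi$ vanishes in degrees $\ge m$, then $\phi\pi=0$, so $\phi=0$. To see that it is full, represent a morphism of $\cohproj A$ by $u:(\Gamma G)_{\ge m}\to\Gamma G'$. By \eqref{yoneda}, $u\circ\Gamma\pi|_{\widetilde Q}$ comes from a map $\pi':Q\to G'$ with $\pi'\psi=0$. Thus $\pi'=\phi\pi$ for some $\phi:G\to G'$. The maps $u$ and $\Gamma\phi$ agree on the image of $\widetilde Q$, hence in large degrees.
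\end{proof}

\section{Ampleness and projectivity}\label{proj}

\subsection{The orbit of a point}

Let $x$ be a $k$-point of $X$, for instance the origin. Its structure sheaf $\OO_x$ is a stable object of every $\CC^\theta$.

\begin{lem}\label{point}
Let $\theta$ be irrational and let $V$ be a bundle of rank $l$.
\begin{itemize}
\item[(a)] $\Hom^1(\OO_x,V[1])=0$.
\item[(b)] If the slopes of $V$ lie in $(\theta-1,\theta)$, there is an exact sequence in $\CC^\theta$
$$0\to V(x)\to\OO_x^{l}\to V[1]\to0.$$
\end{itemize}
\end{lem}

\begin{proof}
The space in (a) is an $\operatorname{Ext}^2$ between sheaves on a smooth curve. For (b), rotate the exact sequence of sheaves $0\to V\to V(x)\to\OO_x^l\to0$ to get the triangle
\begin{equation}\label{triangle}
V(x)\to\OO_x^l\to V[1]\to V(x)[1].
\end{equation}
The slopes of $V(x)$ are those of $V$ increased by $1$, so the first three terms lie in $\CC^\theta$.
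\end{proof}

\begin{prop}\label{orbit}
Let $F$ be an autoequivalence of $D^b(X)$ with $F(\CC^\theta)=\CC^\theta$, acting on slopes by $g$. Suppose that there is $\theta'\in(\theta-1,\theta)$ such that $g^n\mu\to\theta'$ as $n\to+\infty$ for every $\mu\in\Q\cup\{\infty\}$. Then $(F^n\OO_x)$ is ample in $\CC^\theta$.
\end{prop}

\begin{proof}
An object $G\in\CC^\theta$ has finitely many slopes. So for $n\gg0$ all slopes of $F^nG$ lie in $(\theta-1,\theta)$. Since $F^nG\in\CC^\theta$, it has the form $V[1]$ with $V$ as in Lemma \ref{point}(b). Apply $F^{-n}$ to the two assertions of that lemma. We find that for all $n\gg0$ one has $\Hom^1(F^{-n}\OO_x,G)=0$, and $G$ is a quotient of a finite sum of copies of $F^{-n}\OO_x$. These facts give (i) and (ii).
\end{proof}

\subsection{Projectivity of $\CC^\theta$}

\begin{thm}[{\cite[Thm.~3.4]{P}}]\label{main}
Let $\theta$ be a real quadratic irrationality. There are an autoequivalence $F$ of $D^b(X)$ with $F(\CC^\theta)=\CC^\theta$ and a stable object $E\in\CC^\theta$ for which $(F^nE)$ is ample. The algebra $A_{F,E}$ is right coherent, and $\CC^\theta\simeq\cohproj A_{F,E}$.
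\end{thm}

\begin{proof}
By Proposition \ref{formal} only the first assertion needs proof. By Lemma \ref{transport} we may replace $\theta$ with $h\theta$ for any $h\in\SL_2(\Z)$: if $\Phi(\CC^\theta)=\CC^{h\theta}$ and $(F,E)$ works for $h\theta$, then $(\Phi^{-1}F\Phi,\Phi^{-1}E)$ works for $\theta$.

Let $\theta'$ be the conjugate of $\theta$, so that $h\theta'$ is the conjugate of $h\theta$. If $h$ has bottom row $(c,d)$ with $c\ne0$, and $t=-d/c$, then
\begin{equation}\label{difference}
h\theta-h\theta'=\frac1{c^2}\cdot\frac{\theta-\theta'}{(\theta-t)(\theta'-t)}.
\end{equation}
The last fraction, as a function of $t$, changes sign at $\theta$. So it is positive and bounded on some open interval. That interval contains reduced fractions $-d/c$ with $c$ arbitrarily large, and each coprime pair $(c,d)$ is the bottom row of some $h$. We may therefore assume that
$$0<\theta-\theta'<1.$$

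Next we take the classical automorph of a quadratic form with root $\theta$. Write $\alpha\theta^2+\beta\theta+\gamma=0$ with integer coefficients, $\alpha\neq0$. The number $D=\beta^2-4\alpha\gamma=(2\alpha\theta+\beta)^2$ is positive and is not the square of an integer. So Pell's equation $\xi^2-D\eta^2=1$ has an integer solution with $\xi>0$ and $\eta\ne0$. The matrix
$$g=\begin{pmatrix}\xi-\beta\eta&-2\gamma\eta\\2\alpha\eta&\xi+\beta\eta\end{pmatrix}\in\SL_2(\Z)$$
has eigenvectors $(\theta,1)$ and $(\theta',1)$, with respective eigenvalues $r=\xi+\eta(2\alpha\theta+\beta)$ and $r^{-1}$. Choose the sign of $\eta$ so that $0<r<1$. Then $g^n\mu\to\theta'$ for every $\mu\neq\theta$ in $\R\cup\{\infty\}$.

Since $g\theta=\theta$, Lemma \ref{transport} provides an autoequivalence $F$ that acts on slopes by $g$ and satisfies $F(\CC^\theta)=\CC^\theta$. By Proposition \ref{orbit} we can take $E=\OO_x$.
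\end{proof}

\section{The exact bound for ampleness}\label{sharp}

Any stable object can be moved to a point, so the triangle \eqref{triangle} also decides ampleness for a prescribed pair $(F,E)$. As in \cite{P}, we follow the successive cokernels of evaluation maps. In our coordinates each of them is obtained by tensoring with $\OO(x)$, and only one real number has to be tracked.

\begin{thm}[{\cite[Thm.~3.2]{P}}]
Let $F$ be an autoequivalence of $D^b(X)$ whose matrix $g$ has eigenvalues $r$ and $r^{-1}$ with $0<r<1$, and let $(\theta,1)$ be an eigenvector for $r$. Let $E\in\CC^\theta$ be stable, with $FE\in\CC^\theta$. Put $N=\tr g$ and $M=\chi(E,FE)$.
\begin{itemize}
\item[(a)] If $M\ge N-1$, then $(F^nE)$ is ample in $\CC^\theta$.
\item[(b)] If $0<M<N-1$, then $A_{F,E}$ is not finitely generated and $(F^nE)$ is not ample.
\end{itemize}
\end{thm}

Note that $N\ge3$, so $N^2-4$ is not a square and both eigenvectors have irrational slope.

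\begin{proof}
By Lemma \ref{transport}, $F(\CC^\theta)=\CC^\theta$. Choose $h\in\SL_2(\Z)$ with $h\mu(E)=\infty$, and an autoequivalence acting on slopes by $h$ and taking $\CC^\theta$ onto $\CC^{h\theta}$. It takes $E$ to a torsion sheaf with endomorphism ring $k$, that is, to $\OO_x$ for a $k$-point $x$. Conjugation does not change $r$, $N$, $M$ or the algebra, so we may assume $E=\OO_x$. The bottom row $(c,d)$ of $g$ then satisfies $c=-M<0$ and $c\theta+d=r$.

Let $\BB\subset\CC^\theta$ consist of the objects $V[1]$ with $V$ a bundle. For indecomposable $G\in\BB$ put $s(G)=\theta-\mu(G)$, a positive irrational number, and put $s(\OO_x)=+\infty$. We have
$$\theta-g(\theta-s)=f(s):=\frac{s}{r(r+Ms)},$$
and $f$ is positive and increasing on $(0,+\infty]$, with $f(+\infty)=1/(rM)$. Hence $F$ takes $\OO_x$ and all objects of $\BB$ into $\BB$, and $s(FG)=f(s(G))$. By Lemma \ref{point}(a),
\begin{equation}\label{lift}
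\Hom^1(E_n,\OO_x)=0\quad\text{for }n\ge1.
\end{equation}
The attracting fixed point $\theta'$ of $g$ satisfies $c\theta'+d=r^{-1}$, so $\theta'<\theta$. Thus for every $G\in\CC^\theta$ we have $F^nG\in\BB$ for $n\gg0$. By Lemma \ref{point}(a), condition (i) holds in both cases (a) and (b).

Let $G=V[1]\in\BB$ be indecomposable. If $s(G)<1$, then $G$ is a quotient of $\OO_x^{\rk V}$ by Lemma \ref{point}(b). If $s(G)>1$, the last three terms of \eqref{triangle} form an exact sequence in $\CC^\theta$:
\begin{equation}\label{coker}
0\to\OO_x^{\rk V}\to G\to G(x)\to0,\qquad s(G(x))=s(G)-1.
\end{equation}
So we have to iterate the map $s\mapsto f(s)-1$. We compute
\begin{equation}\label{fixed}
s-(f(s)-1)=\frac{q(s)}{r+Ms},\qquad q(s)=Ms^2+(M+r-r^{-1})s+r.
\end{equation}
Since $N=r+r^{-1}$, the middle coefficient of $q$ is $M-N+2r$ and its discriminant is $(N-M)^2-4$.

\smallskip\noindent
(a) Here $q>0$ on $[0,\infty)$: for $M\ge N$ its coefficients are positive, and for $M=N-1$ it has no real roots. Call an object {\it generated} if it is a quotient of a finite sum of objects $E_n$ with $n\ge0$. Since every object is carried into $\BB$ by all large powers of $F$, condition (ii) follows once every indecomposable $G\in\BB$ is shown to be generated.

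This is known if $s(G)<1$. Otherwise put $G^+=F(G(x))\in\BB$. If $G^+$ is generated, there is an epimorphism $P\to G(x)$, where $P$ is a sum of objects $E_n$ with $n\ge1$. By \eqref{lift} and \eqref{coker} it lifts to $G$, and $\OO_x^{\rk V}\oplus P\to G$ is an epimorphism. So $G$ is generated too.

It remains to see that the sequence $G,G^+,G^{++},\dots$ reaches an object with $s<1$. If it did not, the values of $s-1$ on its terms would be positive numbers $s_i$ with $s_{i+1}=f(s_i)-1$. By \eqref{fixed} they would decrease to a nonnegative root of $q$, and there is none.

\smallskip\noindent
(b) Now $q$ has nonnegative discriminant and negative middle coefficient, so it has a root $s_*>0$. For $s>s_*$ we have $f(s)-1>f(s_*)-1=s_*$. Define $G_0=\OO_x$ and $G_n=(FG_{n-1})(x)$. By induction, for all $n\ge1$ we have $s(FG_{n-1})>1+s_*$ and $G_n\in\BB$, and \eqref{coker} gives an epimorphism $FG_{n-1}\to G_n$.

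By Serre duality $\dim\Hom(\OO_x,V[1])=\rk V$. So in \eqref{coker} every map $\OO_x\to G$ factors through $\OO_x^{\rk V}$. Putting $Q_n=F^{-n}G_n$, we obtain epimorphisms
$$E=Q_0\to Q_1\to Q_2\to\cdots$$
such that every map $E_n\to Q_{n-1}$ becomes zero in $Q_n$. Hence, with $\Gamma$ as in Proposition \ref{formal}, the module homomorphism $A=\Gamma E\to\Gamma Q_n$ kills $A_1,\dots,A_n$.

If $A$ were generated in degrees $\le n$ for some $n\ge1$, this homomorphism would kill $A_{\ge1}$. But it is onto in large degrees by (i), and
$$(\Gamma Q_n)_m=\Hom(\OO_x,F^{m-n}G_n)\neq0\quad\text{for all }m\ge n,$$
because $F^{m-n}G_n$ is a nonzero object of $\BB$. So $A$ is not finitely generated, and by Proposition \ref{formal} the sequence is not ample.
\end{proof}

\begin{rem}
In the coordinates of this proof $\theta-\theta'=\sqrt{N^2-4}/M$. Thus Proposition \ref{orbit} alone covers all pairs with $M\ge N$. In part (a) the iteration is needed only for $M=N-1$.
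\end{rem}

\end{document}
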